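\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lambda_{\mathrm{cr}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1:}}
\numberwithin{equation}{section}

\begin{document}

\title{A critical wavelength for non-flat profiles\\ in a Bernoulli free boundary problem}
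\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for global minimizers of the Alt--Caffarelli functional with gravity and mixed periodic-Dirichlet boundary conditions to be non-flat. In the range of parameters left open by Gravina and Leoni, the answer is decided by a critical wavelength. We determine it up to constants in that whole range, and exactly outside a set of finite area. We also show that every non-flat local minimizer touches the Dirichlet walls.
\end{abstract}

\section{Introduction}
Since the work of Alt and Caffarelli \cite{AC}, solutions of the one-phase Bernoulli problem
\[
\Delta u = 0 \ \text{ in } \{u > 0\}, \qquad |\nabla u| = Q \ \text{ on } \partial\{u > 0\}
\]
have been obtained by minimizing $\int (|\nabla u|^2 + \chi_{\{u > 0\}}Q^2)$. In the plane, with $Q = \sqrt{(h - y)_+}$ and $u$ periodic in $x$ and constant on the bottom $\{y = 0\}$, this problem describes steady gravity water waves. In that setting, however, global minimizers depend on $y$ alone (Arama and Leoni \cite{AL}; see also \cite{To}, and \cite{FLM} for second order minimality conditions). Gravina and Leoni \cite{GL1, GL2} obtained non-flat minimizers by forcing $u$ to vanish on vertical walls. More recently, Kriventsov and Weiss \cite{KW} constructed non-flat critical points of the unconstrained functional by a min-max method.

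We work in the setting of \cite{GL1}. Let $N \ge 2$ and $n \coloneqq N - 1$, and write points of $\RR^N_+$ as $(x', y)$ with $x' \in \RR^n$ and $y > 0$. Given $b, m, h, \ga, \la > 0$, set
\[
\R \coloneqq (-\la/2, \la/2)^n, \qquad \Omega \coloneqq \R \times (0, \infty), \qquad q(y) \coloneqq (h - y)_+^{2b},
\]
and
\[
\J_h(u) \coloneqq \int_{\Omega}\big(|\nabla u|^2 + \chi_{\{u > 0\}}\,q(y)\big)\,dx'dy.
\]
The class $\K_\ga$ consists of the functions on $\RR^N_+$ that are of class $H^1$ on bounded sets, are $\la$-periodic in $x_1, \dots, x_n$, and satisfy
\[
u = m \ \text{ on } \{y = 0\}, \qquad u = 0 \ \text{ on } \partial\R \times (\ga, \infty).
\]
We call $\partial \R \times (\ga, \infty)$ and its periodic translates the \emph{walls}. We say that $u$ is \emph{flat} if $u = u(y)$.

The flat function $v_s(y) \coloneqq m(1 - y/s)_+$ has energy $\la^n g(s)$, where
\[
g(s) \coloneqq \frac{m^2}{s} + \int_0^s q(y)\,dy.
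\]
The shape of $g$ changes at the two values
\[
h^\# \coloneqq \frac{b + 1}{b^{b/(b + 1)}}\,m^{1/(b + 1)}, \qquad h^* \coloneqq \frac{2b + 2}{(2b + 1)^{b/(b + 1)}}\,m^{1/(b + 1)}
\]
(see Theorem 3.1 in \cite{GL1}). If $h \le h^\#$, then $g$ is strictly decreasing. If $h > h^\#$, then $g$ decreases to a local minimum at a point $t_h < h/(b + 1)$, increases to a local maximum at a point below $h$, and decreases afterwards. For $h \ge h^*$ the minimum at $t_h$ is global. For $h^\# < h < h^*$ there is exactly one $\tau_h > t_h$ with $g(\tau_h) = g(t_h)$. For $h = h^\#$ one sets $t_h = \tau_h = h/(b + 1)$.

The main result of \cite{GL1}, Theorem 1.1, states that no global minimizer of $\J_h$ in $\K_\ga$ is flat if
\begin{equation}\label{range}
h < h^\#, \qquad \text{or} \qquad h \ge h^\#,\ \ga < t_h, \qquad \text{or} \qquad h^\# \le h < h^*,\ \ga > \tau_h.
\end{equation}
Remark 4.1 there leaves open what happens for $h^\# \le h < h^*$ and $t_h \le \ga \le \tau_h$. To our knowledge this has not been settled since. The region in question consists of the \emph{window}
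\[
\W \coloneqq \{(h, \ga) : h^\# < h < h^*,\ t_h \le \ga < \tau_h\},
\]
its upper edge $\{\ga = \tau_h\}$, and its tip $P \coloneqq (h^\#, t_{h^\#})$. The purpose of this paper is to decide the question for all values of the parameters. In contrast with (\ref{range}), the answer depends on $\la$.

\begin{thm}[Flat and non-flat minimizers]\label{main}
Given $b, m, h, \ga > 0$, there is $\lc = \lc(h, \ga) \in [0, \infty]$ such that:
\begin{itemize}
\item[$(i)$] if $\la > \lc$, no global minimizer of $\J_h$ in $\K_\ga$ is flat;
\item[$(ii)$] if $\la < \lc$, the only global minimizer is $v_{t_h}$;
\item[$(iii)$] if $\la = \lc$, then $v_{t_h}$ is a global minimizer, and there is also a non-flat one.
\end{itemize}
Moreover,
\[
\begin{array}{ll}
\lc = 0 & \text{if $(\ref{range})$ holds, or if } h^\# < h < h^* \text{ and } \ga = \tau_h, \\[2pt]
0 < \lc < \infty & \text{if } (h, \ga) \in \W \cup \{P\}, \\[2pt]
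\lc = \infty & \text{if } h \ge h^* \text{ and } \ga \ge t_h.
\end{array}
\]
On $\W$ the function $\lc$ is continuous, and it is non-increasing in $\ga$.
\end{thm}

Thus non-flatness holds at every point of the open region once $\la$ is large, and it holds for all $\la$ only on the upper edge. The number $\lc$ is given by the variational formula (\ref{deflc}) below. The next three theorems make it explicit.

\begin{thm}[Scaling of the critical wavelength]\label{scaling}
There is $C = C(N, b) > 0$ such that for all $(h, \ga) \in \W$, with $\e \coloneqq 1 - t_h/\tau_h$,
\[
\frac{1}{C}\,T \le \lc \le C\,T, \qquad \text{where} \quad T \coloneqq \frac{\tau_h \log(\tau_h/\ga)}{1 - \ga/\tau_h + \e^2\log(e/\e)}.
\]
\end{thm}

Consider now the normalized capacity of the walls,
\[
\CC(\ga, \la) \coloneqq \frac{1}{m^2\la^n}\min_{u \in \K_\ga}\int_\Omega |\nabla u|^2.
\]
It does not depend on $b$, $m$, or $h$, and it decreases from $1/\ga$ to $0$ as $\la$ increases from $0$ to $\infty$.

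\begin{thm}[Exact value of the critical wavelength]\label{exact}
There are $M > 1$ and $\alpha \in (0, 1)$, depending only on $N$ and $b$, with $\alpha = 1/2$ if $N = 2$, such that the following holds. If $(h, \ga) \in \W$ and $\ga \ge Mh^{1 - \alpha}\tau_h^{\alpha}$, then $\lc$ is the unique solution of
\[
\CC(\ga, \lc) = 1/\tau_h.
\]
In particular, if $N = 2$ and $M\sqrt{h\tau_h} \le \ga < \tau_h$, all global minimizers are non-flat if and only if
\begin{equation}\label{theta}
\cosh\frac{\pi\ga}{\la} > \left(\frac{\sum_{j \in \ZZ}e^{-2\pi j^2\tau_h/\la}}{\sum_{j \in \ZZ}e^{-2\pi(j + 1/2)^2\tau_h/\la}}\right)^2.
\end{equation}
\end{thm}

Since $\tau_h \sim t_{h^*}^2/(h^* - h)$ as $h \nearrow h^*$, the window has infinite area, while the part not covered by Theorem \ref{exact} has finite area. For short distances $\ga$ between the bottom and the walls a different constant appears, namely the Cheeger constant of the unit cube of $\RR^n$,
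\[
\ch \coloneqq \inf\left\{\frac{\Per(A)}{|A|} : A \Subset (0, 1)^n \text{ nonempty, open, and smooth}\right\}.
\]
It equals $2$ if $N = 2$ and $2 + \sqrt{\pi}$ if $N = 3$ (see \cite{KL}).

\begin{thm}[Behavior near $h^*$]\label{cheeger}
Let $(h, \ga) \in \W$ and $h \nearrow h^*$, with $\log(\ga/h) = o(\log(\tau_h/h))$. Then
\[
\lc \sim \frac{\ch}{\pi}\,\tau_h\log\frac{\tau_h}{h}.
\]
If $N = 2$, the same holds uniformly for $t_h \le \ga \le M\sqrt{h\tau_h}$, and the exponent $1/2$ in Theorem \ref{exact} cannot be lowered.
\end{thm}

The walls were introduced with a view to water waves. It is proposed in \cite{GL1, GL2} to look for parameters for which the fluid meets the lateral boundary only at heights $y \le \ga$, because such a minimizer would solve the Bernoulli problem across the periods. The question is recalled as unresolved in \cite{KW}. Our last result shows that this never happens for a non-flat minimizer. As in \cite{GL2}, a function $u \in \K_\ga$ of finite energy is a \emph{local minimizer} if $\J_h(u) \le \J_h(v)$ for all $v \in \K_\ga$ for which $\|\nabla(u - v)\|_{L^2(\Omega)} + \|\chi_{\{u > 0\}} - \chi_{\{v > 0\}}\|_{L^1(\Omega)}$ is sufficiently small.

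\begin{thm}[Non-flat minimizers touch the walls]\label{walls}
Let $b, m, h, \ga, \la > 0$ and let $u \in \K_\ga$ be a local minimizer of $\J_h$. If $\supp u$ does not meet $\partial\R \times (\ga, \infty)$, then $u$ is flat.
\end{thm}

Several ideas in the proofs have earlier sources. Vertical slicing and comparison through maxima and minima are used in \cite{AL, GL1}. For $N = 2$, $b = 1/2$, and $h > h^\#$, the local minimality of $v_{t_h}$ is proved in Section 3 of \cite{KW}. The factor $\log(e/\e)$ in Theorem \ref{scaling} reflects the logarithmic stiffness of a pinned contact line, described by Joanny and de Gennes \cite{JdG}; see \cite{FK} for pinning in the Bernoulli problem. The logarithm in Theorem \ref{cheeger} is the line tension effect of Alberti, Bouchitt\'e, and Seppecher \cite{ABS}, and our lower bound uses mollification as in \cite{BBM}. Theorem \ref{exact} rests on a ground state substitution in the spirit of \cite{LM}. Theorem \ref{walls} adapts the translation argument of Savin and Valdinoci \cite{SV}.

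The paper is organized as follows. Section \ref{bgr} contains background material and the definition of $\lc$. Section \ref{aux} studies $g$ and $\CC$. Upper and lower bounds for $\lc$ are obtained in Sections \ref{upper} and \ref{lower}. Theorems \ref{main}--\ref{cheeger} are proved in Section \ref{props}, and Theorem \ref{walls} in Section \ref{wallsec}.

\section{Background results}\label{bgr}
Dividing $u$ by $m$ and all lengths by $m^{1/(b + 1)}$, we assume from now on that $m = 1$. We write
\[
t \coloneqq t_h, \quad \tau \coloneqq \tau_h, \quad g_0 \coloneqq g(t), \quad G(s) \coloneqq \int_0^s q, \quad H \coloneqq G(h) = g(\infty), \quad E(u) \coloneqq \la^{-n}\J_h(u).
\]
We also set $\sigma \coloneqq \e^2\log(e/\e)$, with $\sigma \coloneqq 0$ if $h = h^\#$. Note that $\sigma \le \e < 1$. The function $d(x') \coloneqq \dist(x', \partial\R)$ is extended periodically from $\R$, and $\nabla'$ is the gradient in $x'$. Unless stated otherwise, the positive constants $c, C$ depend only on $N$ and $b$.

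\begin{thm}\label{known}
The functional $\J_h$ has a global minimizer in $\K_\ga$. Every local minimizer $u$ is nonnegative. Away from the closure of the walls it is continuous, subharmonic, and harmonic where it is positive. If $z \in \RR^N_+$ is a zero of $u$ outside the closure of the walls, then for all small $r$
\begin{equation}\label{growth}
\fint_{\partial B_r(z)}u \le C(N)h^b r.
\end{equation}
\end{thm}

See Theorem 2.1 in \cite{GL1} for existence, and Lemmas 2.2--2.4, Lemma 3.2, and Corollary 3.3 in \cite{AC} for the rest. By truncation, a global minimizer $u$ satisfies $0 \le u \le 1$. It is subharmonic in all of $\RR^N_+$, because $(u - \phi)_+ \in \K_\ga$ for every smooth periodic $\phi \ge 0$ that vanishes near the bottom.

We will use three elementary facts. First, if $v(0) = 1$ and $f \in (0, \infty]$ is the first zero of $v$, then
\begin{equation}\label{slice}
\int_0^f\big(v'^2 + \chi_{\{v > 0\}}q\big)\,dy \ge g(f).
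\end{equation}
Hence the least value of $E$ among flat functions in $\K_\ga$ is $e_0 \coloneqq \min_{(0, \ga]}g$. If $(h, \ga) \in \W \cup \{P\}$, or if $h \ge h^*$ and $\ga \ge t$, then $e_0 = g_0$ and this value is attained only by $v_t$.

Second, $E(u \vee v) + E(u \wedge v) = E(u) + E(v)$. If $h \ge h^\#$ and $u \ge 0$, then $E(u \wedge v_t) \ge g_0$ by (\ref{slice}), and therefore
\begin{equation}\label{above}
E(u \vee v_t) \le E(u).
\end{equation}

Third, for $u \in \K_\ga$ and a.e.\ $y > \ga$, Poincar\'e's inequality gives
\begin{equation}\label{poinc}
\int_\R|\nabla' u(x', y)|^2\,dx' \ge \frac{\pi^2}{\la^2}\int_\R u(x', y)^2\,dx'.
\end{equation}

For a function $u \in \K_\ga$ of period $1$ and finite energy, let $X(u) \coloneqq \int|\nabla' u|^2$ and $Y(u) \coloneqq \int(u_y^2 + \chi_{\{u > 0\}}q)$, both integrals being taken over one cell. With the convention $\inf\emptyset = \infty$, define
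\begin{equation}\label{deflc}
\lc^2 \coloneqq \inf\left\{\frac{X(u)}{e_0 - Y(u)} : Y(u) < e_0\right\}.
\end{equation}

\begin{lem}\label{threshold}
We have $\min_{\K_\ga}E < e_0$ if and only if $\la > \lc$. If $\la < \lc$, every $u \in \K_\ga$ with $E(u) \le e_0$ is flat.
\end{lem}
\begin{proof}
The function $u(x'/\la, y)$ has energy $E = X(u)/\la^2 + Y(u)$, which gives the first statement. If this number is at most $e_0$ and $X(u) > 0$, then $Y(u) < e_0$ and $\lc \le \la$.
\end{proof}

\section{Two auxiliary problems}\label{aux}
\subsection{The one-dimensional energy}
The map $h \mapsto t_h$ is continuous on $[h^\#, h^*]$. Hence $t$ and $h - t$ are bounded above and away from zero there, and we set $\delta_* \coloneqq \frac12\min_{[h^\#, h^*]}\min\{t_h, h - t_h\}$. The map $h \mapsto \tau_h$ is continuous on $[h^\#, h^*)$ and diverges as $h \nearrow h^*$. If $\tau \ge h$, then
\begin{equation}\label{gap}
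\frac{1}{\tau} = g_0 - H = \frac{1}{t} - \frac{(h - t)^{2b + 1}}{2b + 1}.
\end{equation}
The right-hand side vanishes at $h^*$ and has derivative $-1/t^2$ with respect to $h$. This gives the asymptotics of $\tau_h$ quoted in the introduction.

\begin{lem}\label{glem}
Let $h^\# \le h < h^*$. Then:
\begin{itemize}
\item[$(a)$] $c(s - t)^2 \le \tau^4\,\dfrac{g(s) - g_0}{\tau - s} \le C(s - t)^2$ if $\max\{t, \tau/2\} \le s \le 2\tau$ and $s \ne \tau$;
\item[$(b)$] $\tau^4|g'(s)| \le C(s - t)^2$ if $\tau \le s \le 2\tau$;
\item[$(c)$] $|g''| \le C\delta$ on $[t, t + \delta]$ if $\tau - t \le \delta \le \delta_*$;
\item[$(d)$] $g(s) - g_0 \ge c(s - t)^2$ for $t \le s \le h$ if $\tau \ge 2h$.
\end{itemize}
\end{lem}
\begin{proof}
For $s < h$ we have $s^2g'(s) = s^2(h - s)^{2b} - 1$, and the logarithm of $s^2(h - s)^{2b}$ has negative second derivative. Hence $g''(t) > 0$ and $g'(\tau) < 0$ if $h > h^\#$, while $g'(t) = g''(t) = 0$ and $g'''(t) < 0$ if $h = h^\#$.

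The quotient $(g(s) - g_0)/((s - t)^2(\tau - s))$ is minus the divided difference of $g$ at the nodes $t, t, \tau, s$. By the signs just found, it extends to a continuous positive function of $(h, s)$ for $s \ge t$. Compactness gives $(a)$ when $\tau \le 4h^*$. When $\tau > 4h^*$ we have $s \ge 2h$ and $g(s) - g_0 = 1/s - 1/\tau$, so $(a)$ is immediate. In the same way $(d)$ follows by compactness, the value $h = h^*$ being included.

Both $g'$ and $g''$ vanish somewhere in $[t, \tau]$, and $|g'''| \le C$ on $[t, t + \delta_*]$. This proves $(c)$, and also $(b)$ for $s \le t + \delta_*$. For larger $s \ge \tau$ we use $|g'(s)| \le s^{-2}$ and $s - t \ge cs$.
\end{proof}

\subsection{The capacity of the walls}
Let $U$ be the unique minimizer of the Dirichlet integral in $\K_\ga$. It is even in each $x_i$ and harmonic away from the closure of the walls, and $0 < U < 1$ in $\Omega$.

\begin{lem}\label{caplem}
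The function $\la \mapsto \CC(\ga, \la)$ is continuous and strictly decreasing, and
\begin{equation}\label{capbounds}
\frac{1}{\ga + \la/\pi} \le \CC(\ga, \la) \le \min\left\{\frac{1}{\ga},\ \frac{8n}{3\la}\log\left(1 + \frac{\la}{2\ga}\right)\right\}.
\end{equation}
Moreover, $\fint_\R U(x', y)\,dx' = 1 - \CC y$ for $0 \le y \le \ga$, and in $\Omega$
\begin{equation}\label{Ubound}
1 - U(x', y) \le y\min\left\{\frac{1}{\ga},\ \frac{2}{\pi}\sum_F\frac{1}{\dist(x', F)}\right\},
\end{equation}
where $F$ runs over the $2n$ faces of $\R$.
\end{lem}
\begin{proof}
By the rescaling in Lemma \ref{threshold}, $\CC$ is a concave function of $\la^{-2}$, hence continuous. It is strictly monotone because $U$ is not flat. If $v(0) = 1$, $v(\ga) = s$, and $k \coloneqq \pi/\la$, then
\begin{equation}\label{robin}
\int_0^\infty v'^2 + k^2\int_\ga^\infty v^2 \ge \frac{(1 - s)^2}{\ga} + ks^2 \ge \frac{1}{\ga + 1/k}.
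\end{equation}
Together with (\ref{poinc}), this gives the lower bound. For the upper bounds, test with $v_\ga$ and with $v_{\ga + d(x')}(y)$. The second function gives $\CC \le \frac43\fint_\R(\ga + d)^{-1}$, and for every $\psi \ge 0$
\begin{equation}\label{dist}
\fint_\R\psi(d(x'))\,dx' \le \frac{2n}{\la}\int_0^{\la/2}\psi(s)\,ds.
\end{equation}

The horizontal mean of $U$ equals $1 - \kappa y$ on $[0, \ga]$ for some $\kappa$. Since $\int_\Omega|\nabla U|^2 = \int_\Omega\nabla U \cdot \nabla v_\ga = \la^n\kappa$, we have $\kappa = \CC$. Finally, the maximum principle gives $U \ge v_\ga$ and $1 - U \le \frac{2}{\pi}\sum_F\arctan(y/\dist(x', F))$, whence (\ref{Ubound}).
\end{proof}

\section{Existence of nontrivial minimizers}\label{upper}
We bound $\lc$ from above by means of three competitors. The first one is $U$.

\begin{prop}\label{up1}
If $(h, \ga) \in \W \cup \{P\}$, then $\lc \le C\tau\log(e\tau/\ga)$. Moreover, for $(h, \ga) \in \W$ the equation $\CC(\ga, \la_*) = 1/\tau$ has a unique solution, which satisfies
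\[
\pi(\tau - \ga) \le \la_* \le C\tau\log(e\tau/\ga).
\]
If in addition $\tau \ge h$, then $\lc \le \la_*$.
\end{prop}
\begin{proof}
We have $E(U) = \CC + H$ and $g_0 - H = g(\tau) - H \ge 1/\max\{\tau, h\} \ge c/\tau$. If $\la = L\tau\log(e\tau/\ga)$ with $L \ge 1$, then (\ref{capbounds}) gives $\CC \le C\log(2 + L)/(L\tau)$. Taking $L$ large proves both bounds by $C\tau\log(e\tau/\ga)$. The remaining statements follow from Lemma \ref{caplem} and (\ref{gap}).
\end{proof}

The second competitor is a flat profile that is pulled down near the lower edge of the walls.

\begin{lem}\label{pinned}
Let $h, \ga, \delta > 0$ and $\mu \coloneqq \ga + \delta$, and assume that $\delta < \la/2 \le \mu$. Set $\Lambda \coloneqq \log(\la/(2\delta))$. Then there is $u \in \K_\ga$ with
\[
E(u) \le g(\mu) + \frac{n\delta}{\Lambda}\left(\frac{\pi\delta}{\la\mu^2} + |g'(\mu)|\right).
\]
\end{lem}
\begin{proof}
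Let
\[
\rho \coloneqq \big(d(x')^2 + (\mu - y)^2\big)^{1/2}, \qquad \phi \coloneqq \frac{\delta}{\Lambda}\log_+\frac{\la}{2\rho}, \qquad u \coloneqq \frac{(\mu - y - \phi)_+}{\mu}.
\]
Then $u = 1$ on the bottom, and $u = 0$ where $\rho \le \delta$ or $y \ge \mu$. So $u \in \K_\ga$. From $|\nabla u|^2 = \mu^{-2}(|\nabla\phi|^2 - 1)\chi_{\{u > 0\}} - 2u_y/\mu$ we get
\[
E(u) = g(\mu) + \frac{1}{\la^n\mu^2}\int_{\Omega \cap \{u > 0\}}|\nabla\phi|^2 + \frac{1}{\la^n}\int_{\Omega \cap \{u = 0,\ y < \mu\}}(\mu^{-2} - q).
\]
By (\ref{dist}) and polar coordinates, the first integral is at most $n\pi\la^{n - 1}\delta^2/\Lambda$. In the second one the integrand is at most $-g'(\mu)$. Its domain lies in $\{0 < \mu - y \le \delta\Lambda^{-1}\log(\la/(2d))\}$, which by (\ref{dist}) has measure at most $n\la^n\delta/\Lambda$.
\end{proof}

\begin{prop}\label{up2}
$(i)$ If $e_0 = g(\ga)$ and $g'(\ga) < 0$, then $\lc = 0$.

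$(ii)$ There is $\kappa = \kappa(N, b) \in (0, 1)$ such that, if $(h, \ga) \in \W$ and $\tau - \ga \le \kappa\sigma\tau/4$, then $\lc \le 4(\tau - \ga)/(\kappa\sigma)$.
\end{prop}
\begin{proof}
$(i)$ Fix $\la \le 2\ga$ and let $\delta \to 0$ in Lemma \ref{pinned}. Then $E(u) \le e_0 + g'(\ga)\delta + o(\delta) < e_0$.

$(ii)$ Take $\la \coloneqq 4(\tau - \ga)/(\kappa\sigma) \le \tau$ and $\delta \coloneqq \kappa\sigma\la/2 = 2(\tau - \ga)$. Then $\mu = \tau + \delta/2$ and $\e\tau \le \mu - t \le 2\e\tau$. If $\kappa \le 1/e$, then $\Lambda = \log(1/(\kappa\sigma)) \ge \max\{\log(e/\e), \log(1/\kappa)\}$. Lemma \ref{pinned} and Lemma \ref{glem} $(a)$, $(b)$ yield
\[
E(u) - g_0 \le \frac{\e^2\delta}{\tau^2}\left(-c + C\kappa + \frac{C}{\log(1/\kappa)}\right),
\]
which is negative for small $\kappa$.
\end{proof}

Part $(i)$ is what the proof of Theorem 1.1 in \cite{GL1} shows, with a different competitor. The third competitor fills a large part of the cell with fluid up to the height $h$.

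\begin{prop}\label{up3}
Uniformly for $t \le \ga < \tau$,
\[
\limsup_{h \nearrow h^*}\frac{\lc}{\tau\log\tau} \le \frac{\ch}{\pi}.
\]
\end{prop}
\begin{proof}
Let $A \Subset (-\frac12, \frac12)^n$ be open and smooth, and let $p$ be the signed distance from $\partial(\la A)$, positive inside. Take $\psi \in C_c^\infty((-\frac12, \frac12)^n \times \RR; [0, 1])$ equal to $1$ near $\overline A \times \{0\}$. For $z \ge 0$ write $(p(x'), z) = \rho(\cos\vartheta, \sin\vartheta)$ with $\vartheta \in [0, \pi]$, and set
\[
w(x', z) \coloneqq (1 - \vartheta/\pi)\min\{1, \rho\}\,\psi(x'/\la, z/\la).
\]
The trace of $w$ on $\{z = 0\}$ is $s \coloneqq \min\{1, p_+\}$. Let $\la$ be large. The region $\{\rho < 1\}$ and the region where the cutoff varies contribute $O(\la^{n - 1})$ to the Dirichlet integral. Elsewhere $|\nabla w| \le 1/(\pi\rho)$. Integrating first in $z$ and then using the coarea formula, we find
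\[
\int|\nabla w|^2 \le \int_{\R \cap \{|p| > 1\}}\frac{dx'}{2\pi|p|} + O(\la^{n - 1}) = \frac{\Per(A)}{\pi}\la^{n - 1}\log\la + O(\la^{n - 1}),
\]
where the constants may depend on $A$ and $\psi$.

Define $u \coloneqq v_t + s(1 - v_t)$ for $y \le h$ and $u \coloneqq w(x', y - h)$ for $y \ge h$. Then $u \in \K_\ga$. Below the height $h$, the energy per unit area is $g_0$ on $\{s = 0\}$, and it is $H = g_0 - 1/\tau$ on $\{s = 1\}$. It is bounded on the remaining set, whose measure is $O(\la^{n - 1})$. Hence
\[
\la\,(E(u) - g_0) \le \frac{\Per(A)}{\pi}\log\la - \frac{\la}{\tau}|A| + O(1).
\]
If $\la = \beta\tau\log\tau$ with $\beta > \Per(A)/(\pi|A|)$, this is negative for large $\tau$.
\end{proof}

\section{Minimality of the flat profile}\label{lower}
\subsection{Lower bounds away from the tip}

\begin{prop}\label{low1}
If $(h, \ga) \in \W$, then $\lc \ge c\,\e^2(\tau - \ga)$.
\end{prop}
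\begin{proof}
Let $\ga' \coloneqq (\ga + \tau)/2$ and $u \in \K_\ga \subset \K_{\ga'}$. We apply (\ref{poinc}) for $y > \ga'$ and then estimate each vertical slice. A slice that has a zero in $[0, \ga']$ contributes at least $g_0$, by (\ref{slice}). By (\ref{robin}), any other slice contributes at least
\[
G(\ga') + \frac{1}{\ga' + \la/\pi} \ge g(\ga') - \frac{\la}{\pi\ga'^2}.
\]
Hence $\lc \ge \pi\ga'^2(g(\ga') - g_0)$. Since $\ga' - t \ge \e\tau/2$, we conclude by Lemma \ref{glem} $(a)$.
\end{proof}

\begin{prop}\label{low2}
Let $(h, \ga) \in \W$ with $\tau \ge h$, and set $L \coloneqq \max\{\ga, h\}$. Then
\[
\lc \ge \frac{\tau}{\pi}\left(\ch\log\frac{\lc}{L} - C\right).
\]
\end{prop}
\begin{proof}
It is enough to prove the inequality with $\lc$ replaced by any $\la > \lc$. We may assume that $\la > L$. Let $u \in \K_\ga$ satisfy $E(u) < g_0$.

\step{1} Let $A$ be the set of $x' \in \R$ such that $u(x', \cdot) > 0$ on $[0, L]$, and let $s \coloneqq u(\cdot, L)$ in $\R$. By (\ref{gap}), the energy of a slice on $[0, L]$ is at least $g_0 - 1/\tau + (1 - s)^2/L$ if $x' \in A$. By (\ref{slice}) and $L \le \tau$, it is at least $g_0 + s^2/L$ otherwise.

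Extend $s$ and the restriction of $u$ to $\R \times (L, \infty)$ by zero outside $\R$. Using the unitary Fourier transform and minimizing over $\hat s(\xi)$, we get
\[
\frac{|A|}{\tau} > \int_{\RR^n}\left(|\xi||\hat s|^2 + \frac{|\hat s - \hat\chi_A|^2}{L}\right)d\xi \ge \int_{\RR^n}\frac{|\xi||\hat\chi_A|^2}{1 + L|\xi|}\,d\xi \ge \int_{\RR^n}\frac{1 - e^{-2L|\xi|}}{2L}|\hat\chi_A|^2\,d\xi.
\]
The last inequality is equivalent to $\tanh a \le a$ for $a \ge 0$. Since $e^{-2L|\xi|}$ is the symbol of the Poisson kernel, we obtain, with $c_n \coloneqq \Gamma(\frac{n + 1}{2})\pi^{-(n + 1)/2}$,
\begin{equation}\label{nonlocal}
\frac{|A|}{\tau} > \frac{c_n}{2}\int_{\RR^n}\frac{\|\chi_A(\cdot + z) - \chi_A\|_{L^1}}{(4L^2 + |z|^2)^{(n + 1)/2}}\,dz.
\end{equation}

\step{2} For $0 < r < \la$, let $f$ be the mollification of $\chi_A$ at scale $\delta \coloneqq r^{1/3}\la^{2/3}$. It is supported in a cube of side $\la + 2\delta$, so the coarea formula gives $\|\nabla f\|_{L^1} \ge \ch|A|/(\la + 2\delta)$. For every unit vector $\omega$,
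\[
\|\chi_A(\cdot + r\omega) - \chi_A\|_{L^1} \ge \|f(\cdot + r\omega) - f\|_{L^1} \ge r\|\omega \cdot \nabla f\|_{L^1} - Cr^2\delta^{-2}|A|.
\]
Since $\int_{S^{n - 1}}|\omega_1|\,d\omega = 2/(\pi c_n)$, it follows that
\[
\int_{S^{n - 1}}\|\chi_A(\cdot + r\omega) - \chi_A\|_{L^1}\,d\omega \ge \frac{2r|A|}{\pi c_n\la}\Big(\ch - C(r/\la)^{1/3}\Big).
\]
We insert this in (\ref{nonlocal}), keeping only $L < |z| < \la$. As $|A| > 0$, we find
\[
\frac{\pi\la}{\tau} > \int_L^\la\frac{r^n\big(\ch - C(r/\la)^{1/3}\big)}{(4L^2 + r^2)^{(n + 1)/2}}\,dr \ge \ch\log\frac{\la}{L} - C. \qedhere
\]
\end{proof}

\subsection{Lower bounds near the tip}
We first confine the free boundary to a thin slab.

\begin{lem}[Confinement]\label{confine}
Given $0 < \delta \le \delta_*$ and $\bar\la > 0$, there is $\eta = \eta(N, b, \delta, \bar\la) > 0$ with the following property. Let $(h, \ga) \in \W \cup \{P\}$ and $\la \le \bar\la$, and let $u$ be a global minimizer such that
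\[
\fint_\R\int_{t + \delta/4}^{t + \delta}u^2\,dy\,dx' \le \eta.
\]
Then there is a global minimizer $\tilde u \ge v_t$ that vanishes for $y \ge t + \delta$.
\end{lem}
\begin{proof}
Let $a \coloneqq t + \delta/2$. Since $u$ is subharmonic and periodic, $u \le \eta' \coloneqq C(N, \delta, \bar\la)\sqrt\eta$ near $\{y = a\}$. The function
\[
r \mapsto \eta'^2/r + G(a + r) - G(a), \qquad 0 < r \le \infty,
\]
is at least $c\delta$ for $r \ge \delta/2$, and it is at most $C\eta'$ at $r = \eta'$. So for small $\eta$ it attains its minimum at some $r < \delta/2$. Then $\phi(y) \coloneqq \eta'v_r(y - a)$ minimizes the one-dimensional energy on $(a, \infty)$ among functions equal to $\eta'$ at $a$.

By slicing, the energy of $u \vee \phi$ in $\{y > a\}$ is at least that of $\phi$. Hence the energy of $u \wedge \phi$ there is at most that of $u$. Replace $u$ by $u \wedge \phi$ in $\{y > a\}$, and then take the maximum with $v_t$, using (\ref{above}).
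\end{proof}

\begin{lem}[Cost of pinning]\label{pinning}
Given $\bar\la > 0$, there are $\delta_0 \in (0, \delta_*]$ and $C_0 > 0$, depending only on $b$ and $\bar\la$, with the following property. Let $(h, \ga) \in \W \cup \{P\}$, $\tau - t \le \delta_0$, and $\la \le \bar\la$. Assume that $u \in \K_\ga$ satisfies $u \ge v_t$, $u = 0$ for $y \ge t + \delta_0$, and $E(u) < g_0$. Then
\[
\tau - \ga < C_0\la\sigma.
\]
In particular, no such $u$ exists if $(h, \ga) = P$.
\end{lem}
\begin{proof}
Fixing $x_2, \dots, x_n$ suitably, we may assume that $N = 2$. We translate so that the walls are at $x = 0$ and $x = \la$. In this proof the constants depend on $b$ and $\bar\la$, but not on $\delta_0$.

Let $f(x) \in [t, t + \delta_0]$ be the first zero of $u(x, \cdot)$, and set
\[
w(x, y) \coloneqq u(x, y) - v_{f(x)}(y), \qquad a(x) \coloneqq \int_0^\infty w_y^2\,dy, \qquad D(x) \coloneqq a(x) + \int_0^\infty u_x^2\,dy.
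\]
Let $\mu$ and $\bar D$ be the means of $f$ and $D$ over $(0, \la)$. Since $\int_0^\infty u_y^2\,dy = 1/f + a$ and $w(x, f(x)) = 0$, we have
\begin{equation}\label{excess}
E(u) \ge \fint_0^\la g(f)\,dx + \bar D, \qquad w(x, y)^2 \le a(x)\,|y - f(x)|.
\end{equation}

\step{1} We compare two slices. Let $I \subset (0, \la)$ be an interval, $D_I \coloneqq \int_ID$, and $x_1, x_2 \in I$. Write $f_i \coloneqq f(x_i)$ and $a_i \coloneqq a(x_i)$, and assume that $\Delta \coloneqq f_2 - f_1 \ge 0$. Let $\ell \coloneqq t|I|/(2\bar\la)$. For $f_1 - \ell < y < f_1$ we have $v_{f_2}(y) - v_{f_1}(y) = y\Delta/(f_1f_2) \ge c\Delta$. On the other hand, $\int_0^\infty|u(x_2, y) - u(x_1, y)|^2\,dy \le |I|D_I$. Averaging over these values of $y$ and using (\ref{excess}), we get
\begin{equation}\label{twopoint}
\Delta^2 \le C(a_1 + a_2)(|I| + \Delta) + CD_I.
\end{equation}

Taking $I = (0, \la)$ gives $\fint_0^\la(f - \mu)^2 \le C\bar D$. By Taylor's formula and Lemma \ref{glem} $(c)$, we have $\fint_0^\la g(f) \ge g(\mu) - C\delta_0\bar D$. Hence, for small $\delta_0$,
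\begin{equation}\label{meanfield}
E(u) \ge g(\mu) + \bar D/2.
\end{equation}

\step{2} We claim that for every $\beta \in (0, 1]$
\begin{equation}\label{logest}
\mu - \ga \le C_1\big(\la\beta\log(e/\beta) + \bar D/\beta\big).
\end{equation}
Solving (\ref{twopoint}) for $\Delta$ and averaging, we obtain for $0 < r \le |I|$
\begin{equation}\label{osc}
\fint_I\fint_I|f(x_1) - f(x_2)|\,dx_1dx_2 \le C\Big(\frac{D_I}{|I|} + \sqrt{D_I}\Big) \le C\Big(r + \frac{D_I}{r}\Big).
\end{equation}
Choose $k \ge 1$ with $2^{-k} < \beta \le 2^{1 - k}$ and let $r \coloneqq 2^{-k}\la$. Set $I_0 \coloneqq (0, \la)$ and $I_j \coloneqq (2^{-j - 1}\la, 2^{1 - j}\la)$ for $1 \le j \le k$. Consecutive intervals overlap in at least a third of each, and every point lies in at most three of them. Summing (\ref{osc}) along this chain gives
\[
\Big|\mu - \fint_{I_k}f\Big| \le C\big(kr + \la\bar D/r\big).
\]

Now let $x \in I_k$, so that $x < 2r$, and suppose that $\Delta \coloneqq f(x) - \ga \ge 2r$. For $\ga < y < \ga + r$ we have $v_{f(x)}(y) \ge c\Delta$ and $u(0, y) = 0$. Arguing as in Step 1, we find $\Delta^2 \le Ca(x)\Delta + C\la\bar D$. Thus in all cases $f(x) - \ga \le 2r + Ca(x) + C\la\bar D/r$. Averaging over $I_k$ gives $\fint_{I_k}f - \ga \le C(r + \la\bar D/r)$, and (\ref{logest}) follows.

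\step{3} By (\ref{meanfield}) we have $g(\mu) < g_0$, so $\mu = \tau + s$ with $0 < s \le \delta_0$. By Lemma \ref{glem} $(a)$,
\[
\bar D \le 2(g_0 - g(\mu)) \le C_2\,s(\e + s)^2.
\]
We may assume that $C_1, C_2 \ge 1$. Take $\beta \coloneqq 2C_1C_2(\e + s)^2$, which is at most $1$ for small $\delta_0$. Then (\ref{logest}) gives
\[
\tau - \ga + s \le C\la\sigma + C\bar\la s^2\log(e/s) + s/2.
\]
For small $\delta_0$ the middle term is less than $s/2$, and the proof is complete.
\end{proof}

\begin{prop}\label{low3}
There are $\e_0, \la_0 > 0$, depending only on $N$ and $b$, such that $\lc(P) \ge \la_0$, and $\lc \ge \min\{\la_0, c(\tau - \ga)/\sigma\}$ if $(h, \ga) \in \W$ and $\e \le \e_0$.
\end{prop}
\begin{proof}
Let $\delta_0$ be given by Lemma \ref{pinning} for $\bar\la = 1$. Choose $\e_0$ so that $\e \le \e_0$ implies $\tau - t \le \delta_0/4$. By (\ref{poinc}), a global minimizer satisfies $\fint_\R\int_\ga^\infty u^2 \le g_0\la^2/\pi^2$. Hence Lemma \ref{confine} applies with $\delta = \delta_0$ whenever $\la \le \la_0$, for a suitable $\la_0 \le 1$. If $\lc < \la \le \la_0$, Lemma \ref{pinning} applied to $\tilde u$ gives $\tau - \ga < C_0\la\sigma$. Both statements follow.
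\end{proof}

\section{Properties of the critical wavelength}\label{props}
\subsection{Existence and scaling}

\begin{lem}\label{compact}
Let $(h_j, \ga_j, \la_j) \to (h, \ga, \la)$ with $\la > 0$ and $\la_j > \lc(h_j, \ga_j)$. Assume that the pairs $(h_j, \ga_j)$ and $(h, \ga)$ all lie in $\W$, or all equal $P$. Then, for the limiting parameters, there is a non-flat $u \in \K_\ga$ with $E(u) \le g_0$.
\end{lem}
\begin{proof}
Let $u_j$ be global minimizers, so that $E(u_j) < g_0(h_j)$. Rescale them horizontally to period $\la$. A subsequence converges to some $u \in \K_\ga$, a.e., and weakly in $H^1$ and strongly in $L^2$ on bounded sets. By lower semicontinuity and Fatou's lemma, $E(u) \le g_0$.

Suppose that $u$ is flat, so that $u = v_t$. Then, for every fixed $\delta \le \delta_*$ and all large $j$, Lemma \ref{confine} provides $\tilde u_j \ge v_{t_{h_j}}$ with $E(\tilde u_j) < g_0(h_j)$ and $\tilde u_j = 0$ for $y \ge t_{h_j} + \delta$. In $\W$ we take $\delta < \tau - t$ and contradict (\ref{slice}). At $P$ we take $\delta = \delta_0$, with $\bar\la = 2\la$, and contradict Lemma \ref{pinning}.
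\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (\ref{range}) holds, or if $h^\# < h < h^*$ and $\ga = \tau$, then $e_0 = g(\ga)$ and $g'(\ga) < 0$. So $\lc = 0$ by Proposition \ref{up2} $(i)$. If $h \ge h^*$ and $\ga \ge t$, then $E \ge g_0$ by (\ref{slice}), so $\lc = \infty$. On $\W \cup \{P\}$ we have $0 < \lc < \infty$ by Propositions \ref{up1}, \ref{low1}, and \ref{low3}.

Statements $(i)$ and $(ii)$ now follow from Lemma \ref{threshold}, and so does the minimality of $v_t$ in $(iii)$. Lemma \ref{compact} with $\la_j \searrow \lc$ gives the non-flat minimizer in $(iii)$.

On $\W$ the number $e_0 = g_0$ does not depend on $\ga$, while $\K_\ga$ grows with $\ga$. Hence $\lc$ is non-increasing in $\ga$. Let $(h_j, \ga_j) \to (h, \ga)$ in $\W$. If $E(u) < g_0$, then $u(x', \ga y/\ga_j)$ satisfies the corresponding inequality for large $j$, so $\lc$ is upper semicontinuous. If $\liminf_j\lc(h_j, \ga_j) < \la < \lc(h, \ga)$, then Lemma \ref{compact}, applied along a subsequence with $\la_j = \la$, contradicts Lemma \ref{threshold}. So $\lc$ is continuous.
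\end{proof}

\begin{proof}[Proof of Theorem \ref{scaling}]
Let $z \coloneqq 1 - \ga/\tau$, so that $T = \tau\log(\tau/\ga)/(z + \sigma)$ and $\log(\tau/\ga) \ge z$.

\step{1} If $z \le \kappa\sigma/4$, Proposition \ref{up2} $(ii)$ gives $\lc \le C\tau z/\sigma \le CT$. Otherwise $T \ge c\tau\log(\tau/\ga)/z \ge c\tau\log(e\tau/\ga)$, and $\lc \le CT$ by Proposition \ref{up1}.

\step{2} If $\e \le \e_0$, then $T \le C\min\{1, (\tau - \ga)/\sigma\}$, and $\lc \ge cT$ by Proposition \ref{low3}. If $\e > \e_0$, then $T \le C\tau\log(\tau/\ga)$, and $\lc \ge c(\tau - \ga)$ by Proposition \ref{low1}. This suffices as long as $\tau/\ga$ is bounded by a constant. If $\tau/\ga$ is large, then $\tau \ge h$, $\lc \ge c\tau$, and $\max\{\ga, h\} \le C\ga$. In this case Proposition \ref{low2} gives
\[
\lc \ge \frac{\tau}{\pi}\Big(\ch\log\frac{\tau}{\ga} - C\Big) \ge cT. \qedhere
\]
\end{proof}

\subsection{The exact value}

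\begin{proof}[Proof of Theorem \ref{exact}]
The hypothesis implies that $\tau > \ga \ge Mh$, where $M$ will be chosen large. By Proposition \ref{up1}, it is enough to take $\la = \la_*$, so that $\CC = 1/\tau$, and to show that a global minimizer $u$ satisfies $E(u) \ge g_0$.

Steiner symmetrization in $x_1, \dots, x_n$ preserves $\K_\ga$ and does not increase $\J_h$ (see Chapter II of \cite{Ka} and the proof of Theorem 5.13 in \cite{GL1}). So we may assume that $u$ is even and non-increasing in each $|x_i|$ in $\Omega$. By (\ref{above}) we may also assume that $u \ge v_t$. Set
\[
A \coloneqq \{x' \in \R : u(x', \cdot) > 0 \text{ on } [t, h]\}, \qquad B \coloneqq \R \setminus A.
\]
Then $A$ meets every line parallel to a coordinate axis in a centered, possibly empty, interval. Finally, we replace $u$ by $u \wedge U$. This does not change $A$, and it does not increase the energy, because $\int_\Omega|\nabla(u \vee U)|^2 \ge \int_\Omega|\nabla U|^2$.

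\step{1} We rewrite the energy. Let $Z \coloneqq U - v_t$, which is positive in $\Omega$, and write $u = v_t + Z\zeta$ with $0 \le \zeta \le 1$. If $\psi$ is periodic, has finite Dirichlet integral, and vanishes on the bottom and on the walls, then
\[
\int_\Omega\nabla Z \cdot \nabla\psi = -\int_\Omega\nabla v_t \cdot \nabla\psi = \frac{1}{t}\int_\R\psi(x', t)\,dx'.
\]
We apply this to $Z\zeta$ and to $Z\zeta^2$. The latter is admissible because $(w, Z) \mapsto w^2/Z$ is Lipschitz on $\{0 \le w \le Z\}$. Since $|\nabla(Z\zeta)|^2 = Z^2|\nabla\zeta|^2 + \nabla Z \cdot \nabla(Z\zeta^2)$, we obtain
\[
\J_h(u) - \J_h(v_t) = \int_\Omega Z^2|\nabla\zeta|^2 + \frac{1}{t}\int_{\R \times \{t\}}U(\zeta^2 - 2\zeta) + \int_{\R \times (t, h)}\chi_{\{\zeta > 0\}}q.
\]
Note that $Z = U$ for $y \ge t$.

\step{2} We estimate the contribution of the layer $t \le y \le h$. There $U \ge 1/2$. Moreover $|\nabla U| \le C/\ga$, because the odd extension of $1 - U$ is harmonic and bounded by $1$ in $\{|y| < \ga\}$. Define
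\[
a(x') \coloneqq \frac{U(x', t)}{t}, \qquad \varphi(x') \coloneqq \frac{1 - U(x', t)}{t} \ge 0.
\]
By Lemma \ref{caplem}, $\fint_\R\varphi = 1/\tau$. For fixed $x'$ let
\[
F \coloneqq \int_t^h\big(U^2\zeta_y^2 + \chi_{\{\zeta > 0\}}q\big)\,dy + a\big(\zeta(t)^2 - 2\zeta(t)\big).
\]
If $x' \in A$, we complete the square and use $H - G(t) = 1/t - 1/\tau$ to get
\[
F \ge c\,(1 - \zeta(h))^2 + \varphi - 1/\tau.
\]
If $x' \in B$, let $r \in [t, h]$ be the first zero of $\zeta$ and let $R \coloneqq \int_t^rU^{-2}\,dy$. Minimizing over $\zeta(t)$ gives
\[
F \ge c\,\zeta(h)^2 + G(r) - G(t) - \frac{a^2R}{1 + aR}.
\]
The number $\tilde R \coloneqq U(x', t)^2R$ is at most $(r - t) + C(r - t)^2/\ga$. Since $U \le 1$,
\[
\frac{a^2R}{1 + aR} \le \frac{1}{t} - \frac{1}{t + \tilde R} \le \frac{1}{t} - \frac{1}{r} + \frac{C}{\ga}(r - t)^2.
\]
By Lemma \ref{glem} $(d)$, it follows that $F \ge c\,\zeta(h)^2$ if $M$ is large. Altogether, for some $c_0 = c_0(N, b) > 0$, we have $\J_h(u) - \J_h(v_t) \ge \mathcal P - \mathcal Q$, where
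\[
\mathcal P \coloneqq \int_{\R \times (h, \infty)}U^2|\nabla\zeta|^2 + c_0\int_\R(\zeta(\cdot, h) - \chi_A)^2, \qquad \mathcal Q \coloneqq \int_B\Big(\varphi - \frac{1}{\tau}\Big).
\]
It remains to show that $\mathcal Q \le \mathcal P$.

\step{3} We bound $\mathcal P$ from below. Fix $i$ and the other horizontal coordinates $\hat x_i$. On the corresponding line, $B$ consists of two end intervals of equal length $\ell_i = \ell_i(\hat x_i) \in [0, \la/2]$. Let $r_i \coloneqq \min\{\ell_i, \la/2 - \ell_i\}$.

In the vertical plane over this line, consider the upper half-discs of radius $r_i$ centered at $x_i = \pm(\la/2 - \ell_i)$, $y = h$. They are disjoint and lie in the cell. Each concentric half-circle of radius $\rho < r_i$ joins a point of $A \times \{h\}$ to a point of $B \times \{h\}$. Let $\zeta_A, \zeta_B$ be the values of $\zeta$ at these points, and let $U_\rho$ be the minimum of $U$ on the half-circle. By the Cauchy--Schwarz inequality,
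\[
\frac{U_\rho^2}{\pi\rho}(\zeta_A - \zeta_B)^2 + c_0(1 - \zeta_A)^2 + c_0\zeta_B^2 \ge \frac{U_\rho^2}{\pi\rho + 2/c_0}.
\]
Integrating in $\rho$ bounds from below the contribution of the half-disc to $\mathcal P$. By (\ref{Ubound}), $U_\rho \ge 1/2$ for $\rho \le \ga/4$. Therefore
\begin{equation}\label{P1}
\mathcal P \ge c\sum_{i = 1}^n\int\log\big(1 + \min\{r_i, \ga\}\big)\,d\hat x_i.
\end{equation}
If $N = 2$ and $r \coloneqq r_1 \ge \ga$, then (\ref{Ubound}) also gives $U_\rho^2 \ge 1 - C(1 + \rho)/r$ for $\rho \le r/2$. Hence
\begin{equation}\label{P2}
\mathcal P \ge \frac{2}{\pi}\log r - C.
\end{equation}

\step{4} We conclude when $N \ge 3$. Let $\theta \coloneqq |B|/\la^n$. By (\ref{Ubound}), $\varphi \le C\sum_i(\ga + \la/2 - |x_i|)^{-1}$, and so
\[
\mathcal Q = \int_\R(\chi_B - \theta)\varphi \le (1 - \theta)\int_B\varphi \le C(1 - \theta)\sum_i\int\log(1 + \ell_i/\ga)\,d\hat x_i.
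\]
Where $\ell_i \le \la/4$ we have $\ell_i = r_i$. The set where $\ell_i > \la/4$ has measure at most $2\theta\la^{n - 1}$. The variance of $\chi_B$ is at most the sum of the averaged variances in the single variables, so $\theta(1 - \theta) \le \sum_j\fint(2r_j/\la)\,d\hat x_j$. By concavity, $(r_j/\la)\log(1 + \la/\ga) \le \log(1 + r_j/\ga)$. Combining these facts,
\begin{equation}\label{Q1}
\mathcal Q \le C\sum_i\int\log(1 + r_i/\ga)\,d\hat x_i.
\end{equation}

If $r_i \le \ga$, then by concavity
\begin{equation}\label{smallr}
\log(1 + r_i/\ga) \le \frac{r_i}{\ga} \le \frac{\log(1 + r_i)}{\log(1 + \ga)}.
\end{equation}
If $r_i > \ga$, we use Proposition \ref{up1} and $\ga \ge \tau^\alpha$ to get
\[
\log(1 + r_i/\ga) \le C + 2\log\frac{\tau}{\ga} \le C + \frac{2(1 - \alpha)}{\alpha}\log\ga.
\]
Choosing $\alpha$ close to $1$ and then $M$ large, we obtain $\mathcal Q \le \mathcal P$ from (\ref{P1}) and (\ref{Q1}).

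\step{5} We conclude when $N = 2$. Write $\ell \coloneqq \ell_1$ and regard $\varphi$ as a function of the distance $s \in (0, \la/2)$ from the walls. Then
\[
\frac{\mathcal Q}{2} = \int_0^\ell\Big(\varphi - \frac{1}{\tau}\Big)ds = \int_\ell^{\la/2}\Big(\frac{1}{\tau} - \varphi\Big)ds, \qquad 0 \le \varphi \le \min\Big\{\frac{1}{\ga}, \frac{2}{\pi s} + \frac{4}{\pi\la}\Big\}.
\]
In particular $\mathcal Q \le 2r/\ga$. If $r \le \ga$, we conclude by (\ref{P1}) and (\ref{smallr}).

If $r > \ga$, the first expression gives
\[
\frac{\mathcal Q}{2} \le 2 + \frac{2}{\pi}\log\frac{\ell}{\ga} - \frac{\ell}{\tau} \le 2 + \frac{2}{\pi}\log\frac{\min\{\ell, \tau\}}{\ga}.
\]
If $r = \ell$ or $r \ge \tau$, then $\min\{\ell, \tau\} \le \sqrt{r\tau}$. Otherwise $r = \la/2 - \ell < \tau$, and the second expression gives $\mathcal Q \le 2$. In all cases
\[
\mathcal Q \le \frac{2}{\pi}\log r + \frac{2}{\pi}\log\frac{\tau}{\ga^2} + 4.
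\]
By (\ref{P2}), this is at most $\mathcal P$ if $\ga \ge M\sqrt{h\tau}$ with $M$ large.

\step{6} We derive (\ref{theta}). Let $k \coloneqq 1/\cosh(\pi\ga/\la)$, and let $\mathsf K, \mathsf K'$ be the complete elliptic integrals of modulus $k$ and $\sqrt{1 - k^2}$. The map $z \mapsto \sin(\pi z/\la)$ sends $\Omega$ onto the upper half-plane, the bottom onto $(-1, 1)$, and the walls onto $\RR \setminus [-1/k, 1/k]$. Composing with the elliptic integral of the first kind, we map $\Omega$ onto $(-\mathsf K, \mathsf K) \times (0, \mathsf K')$, with the bottom and the walls going to the horizontal sides. Since $U$ is even in $x$, it satisfies a Neumann condition on the vertical sides, so it is affine in the new coordinates. Thus
\begin{equation}\label{elliptic}
\la\,\CC(\ga, \la) = 2\mathsf K/\mathsf K'.
\end{equation}
Consequently $\la > \la_*$ if and only if $\mathsf K'/\mathsf K > 2\tau/\la$. The ratio $\mathsf K'/\mathsf K$ decreases with $k$, and $k = \vartheta_2^2/\vartheta_3^2$ for the theta constants of nome $e^{-\pi\mathsf K'/\mathsf K}$ (see Chapters XXI and XXII of \cite{WW}). This gives (\ref{theta}).
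\end{proof}

\begin{proof}[Proof of Theorem \ref{cheeger}]
Proposition \ref{up3} gives the upper bound. By Proposition \ref{low1} we have $\lc \ge c\tau$, so Proposition \ref{low2} gives the matching lower bound.

Let $N = 2$. By (\ref{elliptic}), $\la\CC = \frac{4}{\pi}\log(\la/\ga) + O(1)$ as $\la/\ga \to \infty$. Hence $\la_* \sim \frac{4}{\pi}\tau\log(\tau/\ga)$ as $\tau/\ga \to \infty$. By Theorem \ref{exact}, $\lc \sim \frac{2}{\pi}\tau\log\tau$ for $\ga = M\sqrt{h\tau}$. The same holds for $\ga = t$ by the first part, and therefore for all intermediate values by monotonicity in $\ga$. Finally, if $\ga$ is a constant multiple of $\tau^{\alpha}$ with $0 < \alpha < 1/2$, then $\la_*/\lc \to 2(1 - \alpha) > 1$.
\end{proof}

\section{Non-flat minimizers and the walls}\label{wallsec}

\begin{proof}[Proof of Theorem \ref{walls}]
Let $S \coloneqq \{d(x') = 0,\ y = \ga\}$ be the lower edge of the walls, and let $\rho \coloneqq \dist(\cdot, S)$. By periodicity, $u$ vanishes near every point of the walls. By Theorem \ref{known}, $u$ is then continuous and subharmonic in $\RR^N_+ \setminus S$, and harmonic in the open set $V \coloneqq \{u > 0\} \setminus S$. By local minimality, $u$ is harmonic in $\R \times (h, \infty)$. Since it vanishes on an open subset of this set, $u = 0$ for $y > h$. In this proof the constants may depend on all the parameters.

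\step{1} We show that $u \le C\rho$ near $S$. (For symmetric planar minimizers, compare the gradient bound in \cite{GL2}.) Let $p \in V$, with $r \coloneqq \rho(p)$ small. Join $p$ to a wall as follows. Move horizontally toward the axis of the cell until $d \ge r$, then vertically to the height $\ga + r$, then horizontally to the nearest wall. This path has length at most $Cr$, and $\rho \ge r$ along it.

Let $z$ be the first point of the path such that $\overline{B_{r/2}(z)}$ contains a zero of $u$. By Harnack's inequality, $u(p) \le Cu(z)$. Let $B_a(z)$ be the largest ball centered at $z$ in which $u > 0$, so that $0 < a \le r/2$, and let $z_0 \in \partial B_a(z)$ be a zero of $u$. Then $z_0 \notin S$. Also $z_0$ is not on the walls, because $z_0 \in \supp u$.

Harnack's inequality gives $u \ge c\,u(z)\dist(\cdot, \partial B_a(z))/a$ in $B_a(z)$. Comparing with (\ref{growth}) at $z_0$, we obtain $u(z) \le Ca$. Hence $u(p) \le Cr$.

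\step{2} By Step 1 and Caccioppoli's inequality, $\int_{\Omega \cap \{r < \rho < 2r\}}|\nabla u|^2 \le Cr^2$ for small $r$. For small $\delta$, let $\eta$ be equal to $0$ if $\rho \le \delta^2$, to $1$ if $\rho \ge \delta$, and to $\log(\rho/\delta^2)/\log(1/\delta)$ in between. Summing over dyadic shells gives
\begin{equation}\label{logcut}
\int_\Omega|\nabla u|^2|\nabla\eta|^2 \le \frac{C}{\log(1/\delta)}.
\end{equation}

Fix $i \le n$, and for small $|s|$ set $\Phi_s \coloneqq \operatorname{id} + s\eta e_i$ and $u_s \coloneqq u \circ \Phi_s^{-1}$. The map $\Phi_s$ is bi-Lipschitz, preserves $y$, and commutes with the periods. It is the identity near the part of the walls with $y < \ga + \delta^2$, and the rest of the walls is at positive distance from $\supp u$. Hence $u_s \in \K_\ga$. As $s \to 0$, the functions $u_s$, $u \vee u_s$, and $u \wedge u_s$ converge to $u$ in the distance used to define local minimizers.

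A change of variables gives
\[
\J_h(u_s) = \J_h(u) + s\int_\Omega\Big(\big(|\nabla u|^2 + \chi_{\{u > 0\}}q\big)\partial_i\eta - 2\partial_iu\,\nabla u \cdot \nabla\eta\Big) + s^2\int_\Omega\frac{(\partial_iu)^2|\nabla\eta|^2}{1 + s\,\partial_i\eta}.
\]
The linear term vanishes by local minimality. Since $\J_h(u \wedge u_s) \ge \J_h(u)$, it follows from (\ref{logcut}) that
\begin{equation}\label{second}
\J_h(u \vee u_s) - \J_h(u) \le \J_h(u_s) - \J_h(u) \le \frac{Cs^2}{\log(1/\delta)} + o(s^2).
\end{equation}

\step{3} Let $\phi$ be smooth and supported in a small ball compactly contained in $V$, and extend it periodically. Take $\delta$ so small that $\eta = 1$ near this ball. As $s \searrow 0$, we have $(u_s - u)_+/s \to (\partial_iu)_-$ uniformly on the ball. Since $u$ is harmonic and positive there,
\[
\J_h(u) \le \J_h\big((u \vee u_s) + s\phi\big) = \J_h(u \vee u_s) - 2s\int(u_s - u)_+\Delta\phi + s^2\int|\nabla\phi|^2.
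\]
We use (\ref{second}), divide by $s^2$, and let first $s \searrow 0$ and then $\delta \to 0$. This yields
\[
2\int(\partial_iu)_-\,\Delta\phi \le \int|\nabla\phi|^2.
\]
Replacing $\phi$ by its small multiples of either sign shows that $(\partial_iu)_-$ is harmonic in $V$. By the strong maximum principle, in each component of $V$ the function $\partial_iu$ is everywhere negative, everywhere positive, or identically zero.

Take a point of a given component with $y \ne \ga$, and consider the line through it in the direction $e_i$. On this line $u$ is continuous and periodic. By Rolle's theorem, $\partial_iu$ vanishes somewhere in the interval of positivity that contains the point. Hence $\partial_iu \equiv 0$ in $V$ for every $i \le n$, and $u$ is flat.
\end{proof}

\section{Comments}
In the part of $\W$ not covered by Theorem \ref{exact} we have no closed formula for $\lc$. There it is described by (\ref{deflc}) and by Theorems \ref{scaling} and \ref{cheeger}. For $N \ge 3$ we have not determined the best exponent $\alpha$ in Theorem \ref{exact}.

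Theorem \ref{walls} says that the support of a non-flat minimizer meets the walls at some height greater than $\ga$. It does not exclude further contact points of the free boundary with the lateral boundary at or below that height. It concerns minimizers only, and it places no restriction on min-max constructions such as the one in \cite{KW}.

\end{document}
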